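# Gheri's conjecture on the number of $p$-elements is false for $p=5$ and true for $p\ge 7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with $n_p(G)$ Sylow $p$-subgroups, each of order $|P|$. Gheri conjectured that $G$ has at least $|P|\,n_p(G)^{1-1/p}$ elements of $p$-power order. We show that $\mathrm{PSU}_5(4)$ is a counterexample for $p=5$, and that it is the only obstruction for $p\ge5$. The conjecture holds for all finite groups if $p\ge7$, and for all groups without this composition factor if $p=5$. For every prime we obtain the bound $|P|\,n_p(G)^c$ with an absolute constant $c>0$.

## 1. Introduction

Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $G_p$ be the set of $p$-elements of $G$. By a theorem of Frobenius, $\mathrm{fr}_p(G)=|G_p|/|P|$ is an integer. Gheri [G] conjectured that

$$\mathrm{fr}_p(G)\ge n_p(G)^{1-1/p},\tag{1}$$

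and showed that the exponent cannot be increased.

Let $\lambda_G(x)$ be the number of Sylow $p$-subgroups of $G$ normalized by a $p$-element $x$. Put $h(G)=\mathbb E_{x\in P}\log\lambda_G(x)$, where $\mathbb E$ denotes the average. Double counting and Jensen's inequality give

$$\mathrm{fr}_p(G)=\mathbb E_{x\in P}\,\frac{n_p(G)}{\lambda_G(x)}\ge n_p(G)\exp(-h(G)).$$

So (1) follows from the stronger inequality proposed in [G]:

$$h(G)\le\tfrac1p\log n_p(G).\tag{2}$$

**Previous results.** Gheri proved (2) for $p$-solvable groups, using formulas of Casolo and of Navarro and Rizo [NR]. He also reduced (2) to almost simple groups. For groups of Lie type in characteristic $p$, (1) follows from Steinberg's formula $|G_p|=|P|^2$. For arbitrary groups, Miller showed that $\mathrm{fr}_p(G)\ge p$ unless $P$ is normal, and Gheri showed that $\lambda_G(x)\le n_p(G)/(p+1)$ for $x\notin O_p(G)$; see [G]. Related bounds on fixed point ratios and Sylow numbers are in [GMMMR]. I know of no earlier bound $\mathrm{fr}_p(G)\ge n_p(G)^c$, with $c>0$, valid for all finite groups.

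**Theorem A.** For $S=\mathrm{PSU}_5(4)$ we have $n_5(S)=21377581056$ and
$$\mathrm{fr}_5(S)=146865809<0.8\,n_5(S)^{4/5}.$$
Thus (1) is false, and the direct powers of $S$ violate it by arbitrarily large factors.

**Theorem B.** Let $p\ge5$ and let $G$ be a finite group. If $p=5$, assume that $\mathrm{PSU}_5(4)$ is not a composition factor of $G$. Then (2) holds, and hence so does (1).

**Theorem C.** Let $p=5$, $S=\mathrm{PSU}_5(4)$ and $\theta=h(S)/\log n_5(S)=0.2161\ldots$. Every finite group satisfies $h(G)\le\theta\log n_5(G)$, and $\theta$ is the least such constant. In particular $\mathrm{fr}_5(G)\ge n_5(G)^{0.783}$.

**Theorem D.** There is an absolute constant $c>0$ such that $\mathrm{fr}_p(G)\ge n_p(G)^c$ for all finite groups $G$ and all primes $p$.

We do not decide whether the exact inequality (1) holds for $p=2$ or $p=3$. Theorem A is elementary. The other theorems use the classification of finite simple groups.

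**Notation.** Put $\tau=1-1/p$. Logarithms without a subscript are natural. We use repeatedly that

$$\lambda_G(x)=\frac{|C_G(x)|\,|x^G\cap P|}{|N_G(P)|}.\tag{3}$$

Let $\mathrm{Ent}(G)$ be the Shannon entropy of the class $x^G$ of a uniformly random $x\in P$. Then (3) gives

$$\log n_p(G)-h(G)=\log|G:P|-\mathbb E\log|C_G(x)|+\mathrm{Ent}(G).\tag{4}$$

If an automorphism $x$ of $p$-power order normalizes $P$, then (3) applied to $G\rtimes\langle x\rangle$ gives

$$\lambda_G(x)\le |C_G(x)|\,/\,|C_{N_G(P)/P}(x)|.\tag{5}$$

## 2. Proof of Theorem A

Factoring out a central $5$-subgroup changes none of our invariants. So we work in $G=\mathrm{SU}_5(4)$, of order $4^{10}\cdot15\cdot65\cdot255\cdot1025$.

The diagonal matrices with respect to an orthonormal basis form a group $A\cong C_5^4$. A Sylow $5$-subgroup is $P=A\rtimes C_5$. Since $|Z(P)|=5$, the group $A$ is the only abelian maximal subgroup of $P$. Hence $N_G(P)$ lies in the monomial group $A.S_5$ and has order $625\cdot20$. This gives $n:=n_5(G)=21377581056$.

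The class of an element of $P$ is determined by its eigenvalues. All $2500$ elements of $P\setminus A$ have characteristic polynomial $X^5-1$, as do $120$ elements of $A$. The determinant condition leaves the following possibilities. The last column comes from (3).

| Eigenvalue multiplicities | Number of classes | $\lvert x^G\cap P\rvert$ | $\lvert C_G(x)\rvert$ | $\lambda_G(x)$ |
|---|---|---|---|---|
| $1,1,1,1,1$ | 1 | 2620 | 625 | 131 |
| $2,2,1$ | 10 | 30 | 90000 | 216 |
| $3,1,1$ | 10 | 20 | 1560000 | 2496 |
| $5$ | 5 | 1 | $\lvert G\rvert$ | $n$ |

Every $5$-element lies in at least $131$ Sylow subgroups, while $n^{1/5}=116.41\ldots$. This already contradicts (1). More precisely,

$$\mathrm{fr}_5(G)=\frac1{3125}\Big(\frac{2620n}{131}+\frac{300n}{216}+\frac{200n}{2496}+5\Big)=146865809.$$

The table also gives $h(G)=5.1420\ldots$, and $\log n=23.7856\ldots$. ∎

## 3. Reduction to simple groups

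We need a version of Gheri's reduction that keeps track of composition factors.

**Lemma 1.** Let $N_G(P)\le H\le G$, and let $\mathrm{fix}(x)$ count the fixed points of $x$ on $G/H$. Then $h(G)\le h(H)+\mathbb E_{x\in P}\log\mathrm{fix}(x)$.

*Proof.* Average first over the Sylow subgroups of $H$ and then over the conjugates of $H$:

$$\mathbb E_{x\in P}\frac{\lambda_G(x)}{\lambda_H(x)\,\mathrm{fix}(x)}=\frac1{n_p(H)|P|}\sum_{x\in H_p}\frac{\lambda_G(x)}{\mathrm{fix}(x)}=\frac{\sum_{x\in G_p}\lambda_G(x)}{n_p(H)|P|\,|G:H|}=1.$$

Now apply Jensen's inequality. ∎

Let $S$ be a nonabelian simple group of order divisible by $p$. Define

$$\theta_p(S)=\max_P\ \frac{\mathbb E_{x\in P}\log\lambda_S(x)}{\log n_p(S)},$$

where $P$ runs over the $p$-subgroups of $\mathrm{Aut}(S)$ that contain a Sylow $p$-subgroup of $S$.

**Proposition 2.** Let $\vartheta\ge1/p$. Suppose that $\theta_p(S)\le\vartheta$ for every nonabelian composition factor $S$ of $G$ of order divisible by $p$. Then $h(G)\le\vartheta\log n_p(G)$.

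*Proof.* The $p$-solvable case is proved in [G, §2]. Otherwise choose a chief factor $M/K=S_1\times\dots\times S_k$, with $S_i\cong S$ nonabelian of order divisible by $p$.

Let $H$ be the stabilizer in $G$ of the Sylow subgroup $(P\cap M)K/K$ of $M/K$. Then $N_G(P)\le H<G$ and $n_p(G)=n_p(H)\,n_p(S)^k$. Since $HM=G$ and $(H\cap M)/K$ is $p$-solvable, induction applies to $H$.

An $x$-invariant Sylow subgroup of $M/K$ is determined by one component from each cycle of $x$ on the factors. Therefore

$$\log\mathrm{fix}(x)\le\sum_{S_i^x=S_i}\log\lambda_{S_i}(x)+\sum_{S_i^x\ne S_i}\tfrac1p\log n_p(S).$$

Apply the hypothesis to the image of $N_P(S_i)$ in $\mathrm{Aut}(S_i)$. It shows that each index $i$ contributes at most $\vartheta\log n_p(S)$ on average. Lemma 1 completes the proof. ∎

Theorems B and C therefore follow from the next result, which is proved in §§4–8.

**Theorem 3.** Let $p\ge5$. Then $\theta_p(S)\le1/p$, except that $\theta_5(\mathrm{PSU}_5(4))=\theta$.

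In §§4–8 we assume $p\ge5$. We take $P\le\mathrm{Aut}(S)$ as above and write $Q=P\cap S$.

## 4. Alternating groups and defining characteristic

### 4.1. Alternating groups

It suffices to prove (2) for $S_n$.

Suppose first that $n=pm+s<p^2$, with $0\le s<p$. Put $\nu_j=n_p(S_{pj+s})$. The Sylow subgroups are abelian, so $\lambda(x)=n_p(C(x))=\nu_j$ when $x$ has $pj+s$ fixed points. The ratio $\nu_j/\nu_{j-1}$ is $1/(p-1)$ times the product of the integers prime to $p$ in $(pj+s-p,\,pj+s]$. So $\log\nu_j$ is convex in $j$. Since $\nu_0=1$ and $\mathbb Ej=m/p$, (2) follows.

Now let $p^i\le n<p^{i+1}$ with $i\ge2$, and put $n'=n-p^i$. Write $x=(u,v)\in P_1\times P_2\le S_{p^i}\times S_{n'}$. Let $c(u)$ be the number of cycles of $u$. Induction on the wreath product gives $\mathbb Ec(u)=\gamma^i$, where $\gamma=2-1/p$.

We have $|C_{S_n}(x)|\le n^{c(u)}|C_{S_{n'}}(v)|$. Conditioning on $u$ shows that $\mathrm{Ent}(S_n)\ge\mathrm{Ent}(S_{n'})$. Put $D=n!/(n'!\,|P_1|)$. Then $n_p(S_n)\le n_p(S_{n'})D/(p-1)^i$. By (4) and induction on $n$, it suffices to show that

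$$\gamma^i\log n\le\tfrac1p\log D+\tau i\log(p-1).$$

Now $\log D\ge p^i\big(\log n-1-\frac{\log p}{p-1}\big)$. So it is enough that

$$(p^{i-1}-\gamma^i)\log n\ge1.403\,p^{i-1}-1.1\,i.$$

For $(p,i)=(5,2)$ the left side exceeds $5.6$ and the right side is below $4.9$. In all other cases $\gamma^i\le\frac47p^{i-1}$ and $n\ge49$, which suffices.

### 4.2. Lie type in characteristic $p$

Identify the Sylow subgroups of $S$ with the chambers of its building. Let $(W,\Sigma)$ be the Coxeter system. The group $P$ preserves types and fixes the chamber $c$ corresponding to $Q$. Let $x$ be uniform in a coset of $Q$ in $P$.

For $s\in\Sigma$, let $\Pi_s$ be the set of chambers other than $c$ in the $s$-panel of $c$. Let $J(x)$ be the set of $s$ such that $x$ has a fixed point in $\Pi_s$. The number of these fixed points has mean $1$ and is divisible by $p$. Hence $\pi_s:=\Pr(s\in J(x))$ lies in $(0,1/p]$.

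The root subgroup of $s$ induces the same group as $Q$ on $\Pi_s$, and acts trivially on the other $\Pi_t$. So the events $s\in J(x)$ are independent.

Let $c'$ have Weyl distance $w$ from $c$, and let $D(w)$ be the left descent set of $w$. If $x$ fixes $c'$, it fixes the projections of $c'$ to the panels of $c$, so $D(w)\subseteq J(x)$. A $Q$-conjugate of the stabilizer $Q_{c'}$ contains the root subgroups of all $s\notin D(w)$. So conditioning on $x$ fixing $c'$ does not change the joint law of the events for these $s$. Finally, $Q$ is transitive on the chambers at distance $w$, so $x$ fixes one of them on average. It follows that

$$\mathbb E[\lambda_S(x)\mid J(x)=J]=\sum_{w:\,D(w)\subseteq J}\ \prod_{s\in D(w)}\pi_s^{-1}\le\prod_{s\in J}\Big(1+\frac{m_s-1}{\pi_s}\Big),$$

where $m_s=|W:W_{\Sigma-s}|$. The inequality holds because such a $w$ is determined by the cosets $W_{\Sigma-s}w$ with $s\in J$, and this coset is nontrivial when $s\in D(w)$.

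The function $t\log(1+b/t)$ increases with $t$ for $b>0$. Hence Jensen's inequality gives

$$\mathbb E\log\lambda_S(x)\le\tfrac1p\log\prod_{s}\big(1+p(m_s-1)\big).$$

It remains to bound this product by $\sum_wp^{\ell(w)}\le n_p(S)$. This is immediate in types $A_1$ and $A_2$. In the other types, of rank $r$ with $N$ positive roots, it suffices to show $\prod m_s\le5^{N-r}$.

- In type $A_r$ the product is $96$ for $r=3$. Passing from $r-1$ to $r$ multiplies it by $(r+1)^r/r!\le\exp(r)\le5^{r-1}$.
- In the remaining types each $m_s\le5^{N/r-1}$. For $B_r$ with $r\ge4$ and $D_r$ with $r\ge7$, use $m_s\le3^r$. For $B_2,B_3,D_4,D_5,D_6$ the largest $m_s$ is $4,12,24,80,240$. For $G_2,F_4,E_6,E_7,E_8$ it is $6,96,720,10080,483840$.

## 5. Lie type in other characteristics: setup

Write $S=G/Z(G)$, where $G=\mathbf G^F$ and $\mathbf G$ is simple and simply connected of rank $\ell$. The Tits group is treated in §8. Let $q$ be the usual parameter, so that the field size is $q^2$ for Suzuki and Ree groups. We also write $Q$ for the corresponding Sylow subgroup of $G$.

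For an $F$-stable connected reductive $\mathbf L\le\mathbf G$, put $\omega(\mathbf L)=|\mathbf L^F|/q^{\dim\mathbf L}$. The order formulas give

$$\omega(\mathbf L)\le(1+1/q)^\ell,\qquad \omega(\mathbf L)\le1\ \text{ if }\mathbf L\text{ is semisimple},\qquad\omega(\mathbf G)\ge1-2q^{-2}.$$

Let $d$ be the order of $q$ modulo $p$, and let $\mathbf T$ be a Sylow $\Phi_d$-torus, with the usual modification for Suzuki and Ree groups. Put

$$\mathbf M=C_{\mathbf G}(\mathbf T),\qquad W=N_G(\mathbf T)/\mathbf M^F,\qquad\delta=\dim\mathbf G-\dim\mathbf M.$$

We use the following standard facts for $p\ge5$; see [GLS, §§2.5, 4.10], [BMM] and [M, §5].

1. The Sylow $p$-subgroup $A$ of $\mathbf T^F$ is homocyclic, say of exponent $p^a$. We may take $Q=A.R$, where $R$ is a Sylow $p$-subgroup of $W$.
2. We have $C_{\mathbf G}(\Omega_1(A))=\mathbf M$. The complex reflection group $W$ acts faithfully on $\Omega_1(A)$, by the reduction of its reflection representation. If $R=1$, centralizers of elements of $A$ are $d$-split Levi subgroups.
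3. Outer $p$-automorphisms are products of diagonal and field automorphisms. Diagonal ones occur only for $\mathrm{PSL}_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$, and then $R\ne1$.
4. A group of field automorphisms of order $p^j$ is generated by $F_0$, where $F=F_0^{p^j}$. We may choose $\mathbf T$ and $Q$ to be $F_0$-stable. The norm maps $A$ onto $A^{F_0}$, which is homocyclic of the same rank and of exponent $p^{a-j}\ge p$.

**Classical groups.** Let $I$ be the full isometry group of the natural module $V$; this is $\mathrm{GL}(V)$ in the linear case. There is a decomposition $V=V_0\perp V_1\perp\dots\perp V_m$ with $p\nmid|I(V_0)|$, $\dim V_i=f$ for $i\ge1$, and $v=\dim V_0\le f$. The parameters are as follows.

- For $\mathrm{GL}$ or $\mathrm{GU}$, $f=e$ is the order of $q$ or $-q$ modulo $p$, respectively.
- For $\mathrm{Sp}$ and $\mathrm O$, $e$ is the order of $q^2$ modulo $p$, and $f=2e$.

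Put $u=q^e$, and define $\epsilon=\pm1$ by $u\equiv\epsilon\pmod p$. Then $u\ge4$, and $u\ge8$ if $\epsilon=1$. For $i\ge1$, $I(V_i)$ contains a cyclic torus of order $u-\epsilon$ with automizer $C_f$, where $f\mid p-1$. A Sylow subgroup of $I$ is $\hat Q=C_{p^a}\wr R\le\mathrm{GL}_m^\epsilon(u)$, with $R$ Sylow in $S_m$.

The Sylow $p$-subgroups of $I$ and of $S$ correspond bijectively. This needs comment only if $f=1$ and $p\mid m$. In that case a nontrivial element of $R$ does not act quadratically on $\Omega_1(A)$. So $A$ is the unique maximal abelian normal subgroup of $Q$, and $Q$ determines $\hat Q=Q\,O_p(C_I(A))$. It follows also that $\hat Q$ centralizes $N_G(Q)/Q$.

## 6. Abelian Sylow subgroups

Suppose $R=1$. By fact 4, a suitable power of a uniform element of any coset of $Q$ in $P$ is uniform in $\Omega_1(A)$. Taking powers can only increase $\lambda$. So it suffices to prove

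$$\mathbb E_{x\in\Omega_1(A)}\log n_p(C_G(x))\le\tfrac1p\log n_p(G).\tag{6}$$

If $A$ is cyclic, this is an equality by fact 2.

### 6.1. Classical groups

We may work in $I$. Put $I_k=I(V_0\perp\dots\perp V_k)$ and $\rho_k=n_p(I_k)/n_p(I_{k-1})$. Let $z=\epsilon/u$ and $s_k=(1-z^k)/(1-z)$. Then $3/4\le s_k\le1$ if $z<0$, and $1\le s_k\le8/7$ if $z>0$. The analogue of $\rho_k$ for $\mathrm{GL}_k^\epsilon(u)$ is $\rho_k'=u^{2k-2}s_k/k$. We claim that

$$\rho_k\,(\rho'_{j+1})^f\le\rho_{k+j}\qquad(k,j\ge1,\ k+j\le m).\tag{7}$$

To deduce (6), write $x=(x',x_m)$ and fix $x'$. Then $C_{I_{m-1}}(x')=I_{k_0}\times\prod_i\mathrm{GL}^\epsilon_{k_i}(u)$. Here $i$ runs over the orbits of $C_f$ on $C_p\setminus\{1\}$, and $k_0+\sum k_i=m-1$. The product of $n_p(C_{I_m}(x))/n_p(C_{I_{m-1}}(x'))$ over the $p$ values of $x_m$ is $\rho_{k_0+1}\prod_i(\rho'_{k_i+1})^f$. By (7) this is at most $\rho_m$. Induction on $m$ gives (6).

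To prove (7), put $\beta_k=|I_k:I_{k-1}|/q^{\dim I_k-\dim I_{k-1}}$. Since $\rho_k=|I_k:I_{k-1}|/((u-\epsilon)fk)$, the claim is equivalent to

$$\frac{\beta_k}{\beta_{k+j}}\,s_{j+1}^f\le\frac{k(j+1)^f}{k+j}.\tag{8}$$

If $f=1$, the left side is $s_ks_{j+1}/s_{k+j}$. Equality holds for $k=1$. For $k\ge2$ the left side is at most $4/3$ and the right side is at least $4/3$.

If $f\ge2$, it suffices that $\beta_k/\beta_{k+j}\le\frac12(7/4)^f$. This bound exceeds $1.53$, $2.67$ and $4.68$ for $f=2,3,4$.

- In the linear, symplectic and odd-dimensional orthogonal cases, $\beta_k$ increases with $k$.
- In the unitary case, $\beta_k\le1+1/q$ and $\beta_{k+j}\ge1-q^{-4}$. So the ratio is at most $1.6$. If $f=2$, then $q\ge8$ and the ratio is at most $1.13$.
- In the even-dimensional orthogonal case, $\beta_k$ is an increasing function of $k$ times $(1+t_{k-1})/(1+t_k)$, where $t_k=t_0z^k$. Here $t_0=1$ if $v=0$, and $|t_0|\le1/q$ otherwise. So the ratio is below $3.78$. For $f=2$ it is below $1.45$ unless $v=0$ and $k=1$. In that last case (8) reads $2s_{j+1}\le(j+1)(1+z^j)$. This is an equality for $j=1$ and is clear for $j\ge2$.

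### 6.2. Exceptional groups

For $x\in\Omega_1(A)$, put $\mathbf L=C_{\mathbf G}(x)$ and

$$\eta(\mathbf L)=\log|W_x|+\log\big(\omega(\mathbf M)/\omega(\mathbf L)\big).$$

Then $\log n_p(\mathbf L^F)=(\dim\mathbf L-\dim\mathbf M)\log q-\eta(\mathbf L)$. Each root outside $\mathbf M$ is trivial on $x$ with probability $1/p$. So (6) says that $\mathbb E\,\eta(\mathbf L)\ge\eta(\mathbf G)/p$.

Since $p\nmid|W|$, the stabilizer $W_x$ is a parabolic subgroup. Let $r(\cdot)$ count reflections, so that $\mathbb E\,r(W_x)=r(W)/p$. Let $\rho(W)$ be the minimum of

$$\frac{\log|W'|/r(W')}{\log|W|/r(W)}$$

over the nontrivial proper parabolic subgroups $W'$. It suffices to find constants $b,B$ such that

$$\eta(\mathbf L)\ge b\log|W_x|\ \ (x\ne1),\qquad\eta(\mathbf G)\le B\log|W|,\qquad b\,\rho(W)\ge B.\tag{9}$$

Indeed, (9) gives $\eta(\mathbf L)\ge\eta(\mathbf G)\,r(W_x)/r(W)$ for every $x$.

Up to the substitution $q\mapsto-q$, the pairs $(W,|\mathbf M^F|)$ with $A$ noncyclic are as follows [BMM, Table 3]. We use Shephard–Todd notation.

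- $d=1$: the Weyl group and $\Phi_1^\ell$ for untwisted groups; $(W(G_2),\Phi_1^2\Phi_3)$ for ${}^3D_4$; $(W(F_4),\Phi_1^4\Phi_2^2)$ for ${}^2E_6$.
- $d=3$: $(G_4,\Phi_3^2)$, $(G_5,\Phi_3^2)$, $(G_{25},\Phi_3^3)$, $(G_5,\Phi_3^2\Phi_6)$, $(G_{26},\Phi_3^3\Phi_1)$, $(G_{32},\Phi_3^4)$ for ${}^3D_4,F_4,E_6,{}^2E_6,E_7,E_8$.
- $d=4$: $(G_8,\Phi_4^2)$, $(G_8,\Phi_4^2\Phi_1^2)$, $(G_8,\Phi_4^2|\mathrm{SL}_2(q)|^3)$, $(G_{31},\Phi_4^4)$ for $F_4,E_6,E_7,E_8$.
- $E_8$ with $d=5,8,12$: $W=G_{16},G_9,G_{10}$, and $|\mathbf M^F|=\Phi_d^2$.
- ${}^2F_4$: $(I_2(8),(q^2-1)^2)$, $(G_{12},(q^2+1)^2)$, $(G_8,(q^2\pm\sqrt2q+1)^2)$.

The degrees of the parabolic subgroups give the following lower bounds for $\rho(W)$. For every other $W$ listed above, $\rho(W)\ge1.8$.

| $W$ | $W(E_6)$ | $W(E_7)$ | $G_4$ | $W(E_8)$ | $W(F_4)$ | $G_{25}$ | $W(G_2)$ |
|---|---|---|---|---|---|---|---|
| Minimizing $W'$ | $D_5$ | $E_6$ | $C_3$ (cyclic) | $E_7$ | $B_3$ | $G_4$ | $A_1$ |
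| $\rho(W)\ge$ | 1.25 | 1.27 | 1.38 | 1.39 | 1.46 | 1.47 | 1.67 |

Let $k$ be the rank of $W_x$, which is the $\Phi_d$-rank of $\mathbf L'=[\mathbf L,\mathbf L]$. Then $|W_x|\ge2^k$, and $\omega(\mathbf M)/\omega(\mathbf L)\ge\omega(\mathbf M\cap\mathbf L')$. This gives $b$ in the table below. The value of $B$ comes from $|\mathbf M^F|$ and $\omega(\mathbf G)\ge1-2q^{-2}$. We use that $q\ge8,4,3$ when $d=1,2,6$, respectively.

| Case | Lower bound for $\omega(\mathbf M)/\omega(\mathbf L)$ | $b$ | $B$ |
|---|---|---|---|
| $d=1$ | $(7/8)^k$ | 0.8 | 1 |
| $d=2$, not $E_6$ | $1$ | 1 | 1.24 |
| $d=2$, $E_6$ | $(15/16)^k$ | 0.9 | 1.15 |
| $d=3$, ${}^3D_4$, $q\ge3$ | $1$ | 1 | 1.32 |
| $d=3$, $E_7$ | $7/8$ | 0.8 | 1.34 |
| $d=6$, $E_6$ or $E_7$ | $(7/9)^k$ | 0.63 | 1.06 |
| $d=6$, other types | $(7/9)^k$, with $\lvert W_x\rvert\ge3^k$ | 0.77 | 1 |
| $d=4$, $E_6$ or $E_7$ | $5/8$, with $\lvert W_x\rvert=4$ | 0.66 | 1.16 |
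| $d=10,12$, or ${}^2F_4$ with $\omega(\mathbf M)<1$ | $5/8$ if $\lvert W_x\rvert\ge4$, otherwise $13/16$ | 0.66 | 1.16 |
| All others except ${}^3D_4(2)$ | $1$ | 1 | 1.43 |

The table assumes $W_x\neq1$; otherwise $\mathbf L=\mathbf M$ and $\eta(\mathbf L)=0$. For $d\le2$ we used that the order of $(\mathbf M\cap\mathbf L')^F$ is a product of $k$ factors $|(\pm q)^i-1|$. For $d=4$ in $E_6$ and $E_7$, the simple factor of $\mathbf L$ of order divisible by $p$ is ${}^2A_3$ and ${}^2D_4$, respectively. These give the bounds $(1+q^{-2})(1-q^{-1})$ and $(1+q^{-2})(1-q^{-2})^2$.

Every row satisfies (9). The remaining case is ${}^3D_4(2)$ with $p=7$. There (6) reads $8^4\le179712$.

## 7. Nonabelian Sylow subgroups

Suppose $R\ne1$. Either $G$ is classical with $m\ge p$, or we are in one of these cases:

- $E_6^\epsilon(q)$ with $p=5$ and $q\equiv\epsilon\pmod5$;
- $E_7$ or $E_8$ with $p\in\{5,7\}$ and $d\le2$;
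- $E_8$ with $p=5$ and $d=4$.

### 7.1. Two criteria

Let $P_0$ be the group of inner-diagonal automorphisms in $P$. Put

$$\Delta=\tfrac1p\dim\mathbf G-\mathbb E_{x\in P_0}\dim C_{\mathbf G}(x),$$

$$c=\log_q(1+1/q),\qquad c'=-\log_q(1-2q^{-2}),\qquad\nu=|N_G(Q):Q|.$$

The centralizers here are connected. So by (5), the mean of $\log_q\lambda$ on $P_0$ is at most $\frac1p\dim\mathbf G-\Delta+\ell c-\log_q\nu$. Also $\log_qn_p(G)\ge\dim\mathbf G-c'-\log_q(\nu|Q|)$. Thus, **if $P=P_0$**, it suffices to show

$$p\Delta\ge\log_q|Q|+p\ell c+c'-(p-1)\log_q\nu.\tag{I}$$

Now suppose $P\ne P_0$. Let $P_1/P_0$ be the subgroup of order $p$ in the cyclic group $P/P_0$, and write $q=q_0^p$. Replacing $x\in P_1\setminus P_0$ by a generator of $\langle x\rangle$, we may assume that $x$ is induced by a Steinberg map $\sigma=gF_0$ with $g$ inner-diagonal. Then $C_G(x)=C_{\mathbf G}(x^p)^\sigma\le\mathbf G^\sigma$. So the mean of $\log_q\lambda$ on $P_1\setminus P_0$ is at most $\frac1p\dim\mathbf G-Y$, with $Y=0$.

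If $|R|=p$, we may instead take $Y=(\tau\delta-0.585\,\ell)/p^2$. Indeed, with probability $1/p$ the element $g$ has trivial image in $R$. In that event each root outside $\mathbf M$ is trivial on $x^p$ with probability at most $1/p$, by fact 4. We also used $\log_{q_0}(1+1/q_0)\le0.585$.

Summing over the $p$ cosets of $P_0$ in $P_1$, we obtain the required bound on $P_1$ provided that

$$\Delta+(p-1)Y\ge\log_q|Q|+\ell c+c'.\tag{II}$$

The same sum then shows $\log_qn_p(G)\ge(p-1)(\frac1p\dim\mathbf G-Y)\ge\frac1p\dim\mathbf G$. Elements outside $P_1$ satisfy $\lambda(x)\le q^{\dim\mathbf G/p^2}\le n_p(G)^{1/p}$. So, **if $P\ne P_0$**, (II) suffices. In this case $a\ge2$, $pc<0.045$ and $pc'<0.003$.

We estimate $\Delta$ on the Lie algebra. Let $x$ be uniform in a coset of $A$ with image $w\in R$. A $\langle w\rangle$-orbit of roots contributes at most $1$ to the dimension of the fixed space of $x$. If the sum of the orbit restricts to a character of $A$ of order $p^a$, the orbit contributes with probability at most $p^{-a}$.

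### 7.2. Exceptional groups

Let $d\le2$. For $w=1$ the mean centralizer dimension is at most $\ell+\delta/p$. A nontrivial $w$ is a Coxeter element of a subsystem $A_{p-1}$, or of $2A_4$ in $E_8$. In the latter case $\dim C_{\mathbf G}(x)\le240/5=48$.

In the former case, the Levi subalgebra of type $A_{p-1}$ contributes at most $\ell$. Every other orbit sum is nonzero modulo $p$. This is clear for fixed roots. For a moved root, the orbit sum is $p$ times its projection to $A_{p-1}^\perp$. That projection has squared length $2-i(p-i)/p$ for some $0<i<p$, which is not $p$-integral. So the mean dimension is at most $\ell+o/p$, where $o$ counts the orbits outside $A_{p-1}$.

| Type, $p$ | $E_6,5$ | $E_7,5$ | $E_7,7$ | $E_8,5$ | $E_8,7$ |
|---|---|---|---|---|---|
| $o$ | 12 | 26 | 12 | 60 | 30 |
| $\Delta\ge$ | 4.8 | 10.4 | 7.9 | 10.2 | 18.8 |

Here $|R|=p$, except for $(E_8,5)$, where $R\cong C_5^2$ has $8$ elements of type $A_4$ and $16$ of type $2A_4$.

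Since $p\le q+1$, we have $\log_q(q+1)\le1.161$ and $pc\le0.805$. From $|Q|\le(q+1)^{10}$, the right side of (I) is below $19$. If $P\ne P_0$, then $|Q|\le(q_0+1)^{18}$, so the right side of (II) is below $4.3$. Both criteria hold.

Now take $E_8$ with $p=5$ and $d=4$. Then $|Q|=5^{4a+1}$, and every $w\ne1$ has type $2A_4$.

If $a\ge2$, then $q\ge7$ and $\Delta\ge\frac15(\frac15-\frac1{25})\cdot240=7.68$. The right side of (I) is below $12$. If $P\ne P_0$, then $|Q|\le(q_0^2+1)^9$ and the right side of (II) is below $4.3$.

If $a=1$, then $P=Q$ and $\Delta\ge0$. Also $\nu\ge16$, because $G_{31}$ has centre of order $4$ and its elements of order $5$ are rational. Elements outside $A$ have semisimple centralizer of type $A_4A_4$. Elements of $A$ satisfy $\omega(C_{\mathbf G}(x))\le(5/4)^4$. Hence

$$h(G)-\tfrac15\log n_5(G)\le\tfrac45\log\tfrac54+\log5+\tfrac15\log2-\tfrac45\log16<0.$$

### 7.3. Classical groups

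Let $\chi_i$ be the coordinate characters of $C_{p^a}^m$. The weights on $V_i$ are the $\zeta\chi_i$, where $\zeta^f=1$ in $\mathbb Z/p^a$. There are $2ef$ roots joining $V_i$ to $V_j$ for $1\le i<j$, and $2ev$ roots joining $V_i$ to $V_0$. Put $m'=m-1$ if $f=1$, and $m'=m$ otherwise. Then

$$\dim\mathbf M\le e(m'+v),\qquad\ell\le em'+v,\qquad\delta\ge em(m'+2v).$$

Call a root *internal* for $w$ if it is a root of $\mathrm{GL}_m^\epsilon(u)$ joining two summands in the same cycle of $w$. The number of orbits of internal roots equals the codimension of the fixed space of $w$ on $\mathrm{Lie}(\mathbf M)$. So these roots and $\mathrm{Lie}(\mathbf M)$ together contribute at most $\dim\mathbf M$.

Every other orbit sum has order $p^a$ on $A$. To see this, consider a root $\zeta\chi_i-\zeta'\chi_j$. If $i,j$ lie in one cycle, the orbit sum has the unit coefficient $\zeta-\zeta'$ on that cycle. If they lie in different cycles, it has a unit coefficient on the longer one. For $f=1$, the coefficients on the two cycles differ modulo $p$, so the determinant condition does no harm. Roots involving only one $V_i$ are treated in the same way.

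**The case $P\ne P_0$.** Put $u_0=q_0^e$. Then $p^a\le(u_0+1)^2$ and $|Q|\le(u_0+1)^{9m'/4}$. So $p$ times the right side of (II) is at most $2.66\,em'+v$.

The mean centralizer dimension on $P_0$ is at most $\dim\mathbf M+\delta/p^2$. This gives

$$p\Delta\ge(p-1)\,e\,\big(m'(m/p-1)+v\big),$$

which proves (II) if $m\ge2p$. If $m<2p$, then $|R|=p$, and we use $p\Delta\ge4v$ together with

$$p(p-1)Y=\tau(\tau\delta-0.585\,\ell)\ge2.73\,em'.$$

**The case $P=P_0$, with $f\ge2$ or $m\ge2p$.** Write $m=m_1+m_0$, where $p\mid m_1$ and $0\le m_0<p$.

There are $em_1(p-1)$ roots of $\mathrm{GL}^\epsilon_m(u)$ joining summands in the same minimal block of $R$. Each is internal with probability $\tau$, so each contributes at most $1/p^2$ to the mean. The other roots moved by $R$ number at least

$$em_1\big(f(m_1-1)-p+1+2fm_0+2v\big),$$

and each contributes at most $\frac1p(\frac1p+\frac\tau p)$. The remaining roots outside $\mathbf M$ contribute at most $1/p$ each. Using $fm_1\ge2p$, we obtain

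$$p\Delta/e\ge\alpha m_1+2.2(p-1)m_0+0.48\,pv,\qquad\alpha=\tau^2\big(f(m_1-1)-p+1\big)-\tau.$$

We have $|Q|\le(u+1)^mp^{m_1/(p-1)}$ and $\nu\ge p-1$. So the right side of (I), divided by $e$, is at most

$$(1.452+pc)\,m_1+(1.161+pc)\,m_0+pcv/e.$$

If $f\le2$, then $p\le q+1$ and $pc\le0.805$. If $f\ge3$, then $e\ge2$ and $c\le0.585$. In both cases the terms in $m_0$ and $v$ are dominated. It remains to check $\alpha\ge1.452+pc$.

For $f\ge3$ this follows from $\alpha\ge\tau^2(f-1)(p-1)-1$; note that $f=4$ when $p=5$. For $f\le2$ we have $\alpha\ge2.4$ unless $(f,m_1)=(2,5)$.

In that last case $\alpha m_1=8.8$, $e\le2$ and $q\ge4$. We keep the term $-4\log_q\nu$ in (I). The terms on its right side not involving $m_0$ or $v$ then total at most

$$5e+\frac{30e\log(1+1/q)-3.8}{\log q}\le8.8\,e.$$

So (I) holds here too.

Only $I=\mathrm{GL}_n^\epsilon(q)$ with $p\mid q-\epsilon$, $p\le n<2p$ and $P=P_0$ remains. Put $b=p^a$.

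### 7.4. Dimension $n=p+k$ with $0<k<p$

Here $P=Q$, and we prove (2) for $I$. Conditioning on $w$ gives

$$\mathrm{Ent}(I)\ge\tau\log\frac{b^{k+1}}{k!}+\frac1p\log\frac{b^n}{n!}.$$

Indeed, for $w\ne1$ the eigenvalues determine the cycle product and the multiset of the other $k$ entries, since $k<p$.

We have $|\hat Q|=pb^n$ and $|N_I(\hat Q):\hat Q|\ge((q-\epsilon)/b)^{k+1}k!\,(p-1)$. By (4), it suffices to prove

$$\mathbb E\log|C_I(x)|\le\tfrac1p\log|I|+\tau(k+1)\log(q-\epsilon)-\tfrac1p\log\frac{p\cdot n!}{(p-1)^{p-1}}.$$

The root count gives

$$\mathbb E\dim C_I(x)\le n+\frac{n(n-1)}{p^2}+\frac{\tau k(k+1)}p=\frac{n^2}p+\tau(k+1)-2k\tau^2.$$

Replace $|C_I(x)|$, $|I|$ and $q-\epsilon$ by the corresponding powers of $q$. The total error is at most $p\,|\log(1-\epsilon/q)|\le1.116$. For $\epsilon=-1$ this uses $|C_I(x)|\le q^{\dim C}(1+1/q)^n$ and $|I|\ge q^{n^2}$. For $\epsilon=1$ it uses $|C_I(x)|\le q^{\dim C}(1-1/q)$ and $|I|\ge q^{n^2}(1-1/q)^2$.

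Finally, $\frac1p\log\big(p\cdot n!/(p-1)^{p-1}\big)\le0.171+0.44k$. The inequality therefore follows from

$$2k\tau^2\log q\ge1.774\,k\ge1.116+0.171+0.44\,k.$$

### 7.5. Dimension $n=p$

Let $x$ be uniform among the elements of $\hat Q$ with a given determinant. Put

$$t_k=\frac{|\mathrm{GL}_k^\epsilon(q)|}{(q-\epsilon)^k\,k!},\qquad n_0=\Big(\frac{q-\epsilon}b\Big)^{p-1}(p-2)!.$$

Then $|N_I(\hat Q)|=b^{p-1}(q-\epsilon)p(p-1)$ and $n_p(I)=n_0t_p$.

Split (3) as $\lambda=\lambda'+\lambda''$, counting diagonal and nondiagonal conjugates in $\hat Q$ separately. A diagonal $x$ with eigenvalue multiplicities $k_i$ has $\lambda'=n_0\prod t_{k_i}$. All nondiagonal $x$ have characteristic polynomial $X^p-\det x$. For them $\lambda''=|C_I(x)|/(p(q-\epsilon))$, where $|C_I(x)|$ is $(q-\epsilon)^p$ or $q^p-\epsilon$. On this class, $\lambda'/\lambda''\le\xi:=(p-2)!/p^{p-2}$.

Put $\psi=(1+\xi)\log(1+\xi)-\xi\log\xi$. Grouping the elements by class gives

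$$\mathbb E\log\lambda-\tfrac1p\log n_p(I)\le\tfrac1p\Big(\mathbb E_{\rm diag}\sum_i\log t_{k_i}-\log t_p\Big)+\tau(\log\lambda''+\psi).\tag{10}$$

Suppose $\epsilon=-1$. Then

$$t_k\le\frac{q^{k(k-1)}}{k!},\qquad t_p\ge\frac{q^{p(p-1)}(1-q^{-2})}{p!\,(1+1/q)^{p-1}},\qquad\lambda''\le\frac{(q+1)^{p-1}}p.$$

Comparing successive differences shows that $\log k!\ge\binom k2\log2-\binom k3\log\frac43$. Any three diagonal entries are independent and uniform. Hence

$$\mathbb E_{\rm diag}\sum_i\log t_{k_i}\le\frac1p\binom p2\log\frac{q^2}2+\frac1{p^2}\binom p3\log\frac43.$$

The terms in $\log q$ now cancel in (10). Its right side is at most $\mathcal E-\kappa_p$, where

$$\kappa_p=\tau\Big(\log p+\frac{\log2}2-\frac{p-2}{6p}\log\frac43-\psi\Big)-\frac{\log p!}p,$$

$$\mathcal E=(p-1)\log(1+1/q)-\tfrac1p\log(1-q^{-2}).$$

For $\epsilon=1$ we have $t_k\le(\frac87q^2)^{\binom k2}/k!$, $t_p\ge q^{p(p-1)}/p!$ and $\lambda''\le\frac87q^{p-1}/p$. So the same bound holds with $\mathcal E=\frac32\log\frac87<0.21$.

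Direct evaluation gives $\kappa_5>0.428$ and $\kappa_{17}>0.981$. For $p\ge7$ we have $\psi<0.043$, and Stirling's formula gives

$$\kappa_p\ge1-\frac{1.5\log p+1}p+0.255\,\tau.$$

This exceeds $0.65$ for $p\ge7$, and exceeds $1.2$ for $p\ge257$. These values settle $\epsilon=1$. For $\epsilon=-1$ there are two possibilities.

- **$q+1\ge2p$.** Then $\mathcal E<0.424$ for $p=5$, and $\mathcal E<0.51$ for all $p$.
- **$q+1=p$.** Then $p$ is a Fermat prime. We have $\mathcal E<0.971$ for $p=17$, and $\mathcal E<1.01$ for $p\ge257$.

Thus $\mathcal E<\kappa_p$ except for $\mathrm{PSU}_5(4)$.

The group $\mathrm{PSU}_5(4)$ has no field automorphism of order $5$. The mean of $\log\lambda$ on the coset of determinant $1$ is $5.1420\ldots$, by §2. On the other cosets, nondiagonal elements have $\lambda=41$. There the mean is at most

$$\tfrac45\log41+\tfrac15\big(\log6+2\log8+\tfrac25\log\tfrac43\big)<4.2.$$

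Hence $\theta_5(\mathrm{PSU}_5(4))=\theta$.

## 8. Sporadic groups and the Tits group

Here $P=Q$. Centralizers, normalizers and character values are taken from [Atlas] and [W1]. If $|Q|=p$, then (2) is an equality.

If $|Q|=p^2$, then (2) says that $\prod n_p(C_S(X))\le|S:N_S(Q)|$, where $X$ runs over the $p+1$ subgroups of order $p$ in $Q$. The product is $1$ for the Tits group. The inequality also holds in each of the other cases, listed here.

| $S,p$ | Product | $\lvert N_S(Q)\rvert$ | $S,p$ | Product | $\lvert N_S(Q)\rvert$ |
|---|---|---|---|---|---|
| $J_2,5$ | $6^3$ | 300 | $Fi_{24}',5$ | $756^6$ | 28800 |
| $He,5$ | $6^6$ | 1200 | $Co_1,7$ | $120^4\cdot8^4$ | 3528 |
| $Suz,5$ | $36^3\cdot6^3$ | 600 | $Th,7$ | $8^8$ | 7056 |
| $Fi_{22},5$ | $6^6$ | 2400 | $B,7$ | $960^8$ | 28224 |
| $Fi_{23},5$ | $126^6$ | 4800 | $M,11$ | $1728^{12}$ | 72600 |

Now let $|Q|\ge p^3$. Put $\nu=|N_S(Q):Q|$, and let $C$ be the largest centralizer order of a nontrivial $p$-element.

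We have $\lambda(x)\equiv1\pmod p$ and $\lambda(x)\le|C_S(x)|/\nu$. So a class with $|C_S(x)|\le p\nu$ has $\lambda=1$, and it occupies a proportion $\nu/|C_S(x)|$ of $Q$. If such classes occupy a proportion at least $\mu$, then (2) follows from

$$(1-\mu)\log(C/\nu)\le(1/p-1/|Q|)\log n_p(S).$$

| $S,p$ | $\nu$ | $C$ | $\mu$ | Left side $\le$ | Right side $\ge$ |
|---|---|---|---|---|---|
| $HS,5$ | 16 | 500 | 16/25 | 1.3 | 1.9 |
| $McL,5$ | 24 | 750 | 24/25 | 0.2 | 2.4 |
| $Co_3,5$ | 48 | 1500 | 0 | 3.45 | 3.49 |
| $Co_2,5$ and $Th,5$ | 96 | 3000 | 0 | 3.45 | 4.2 |
| $HN,5$ | 8 | 630000 | 16/25 | 4.1 | 4.2 |
| $Ly,5$ | 16 | 2250000 | 16/25 | 4.3 | 5.2 |
| $B,5$ | 16 | 443520000 | 16/25 | 6.2 | 12.9 |
| $M,5$ | 96 | $5\lvert HN\rvert$ | 48/125 | 18.7 | 21.0 |
| $O'N,7$ | 24 | 1372 | 24/49 | 2.1 | 2.4 |
| $Fi_{24}',7$ | 36 | 17640 | 0 | 6.2 | 6.4 |
| $J_4,11$ | 240 | 31944 | 120/121 | 0.1 | 2.9 |
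| $M,13$ | 288 | 73008 | 0 | 5.6 | 8.4 |

Four cases remain.

**$Ru$ with $p=5$, and $He$ with $p=7$.** Here $|Q|=p^3$, and $\nu=32$ and $18$, respectively. If $|C_S(x)|_p=p^2$, then $n_p(C_S(x))$ divides $\lambda(x)$. Together with (3) and the congruence above, this determines the class distribution.

In $Ru$, the classes 5A and 5B meet $Q$ in $44$ and $80$ elements, with $\lambda=11$ and $6$. So $h<2.2$, while $\frac15\log n_5>3.4$.

In $He$, the sets 7AB, 7C and 7DE meet $Q$ in $84$, $132$ and $126$ elements, with $\lambda=8$, $22$ and $1$. So $h<1.75$, while $\frac17\log n_7>1.9$.

**$Co_1$ with $p=5$.** Here $Q=5^3{:}5$ and $\nu=16$. The classes 5A, 5B, 5C have centralizer orders $3024000$, $36000$, $15000$. They meet the subgroup $5^3$ in $40$, $60$, $24$ elements.

Each of the other five maximal subgroups of $Q$ supplies $100$ further elements, all in one class. Four of these subgroups are conjugate under $N_S(Q)$. Lifts of order $5$ of the three classes have traces $-6$, $4$, $-1$ on the Leech lattice. The sum of the traces over $Q$ is a nonnegative multiple of $625$. This forces the totals to be $40$, $160$, $424$.

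Hence $\lambda=12096$, $576$, $636$. So $h<6.67$, while $\frac15\log n_5>6.73$.

**The Monster with $p=7$.** Here $Q$ is isomorphic to a Sylow $7$-subgroup of $G_2(7)$ [PS], and $\nu=36$. The elements outside its two characteristic maximal subgroups are conjugate under $N_S(Q)$. They lie in 7B, because $M$ has a self-centralizing 7B-pure subgroup $7^2$ [W2].

So the number $y$ of 7A-elements in $Q$ is at most $13\cdot7^4$. It is divisible by $6$. The character of degree $196883$ takes the values $50$ and $1$ on 7A and 7B, which gives $y\equiv784\pmod{7^4}$. Thus $y\in\{5586,19992\}$.

The centralizer orders are $7|He|$ and $84707280$. In either case (3) gives $h<15.21$, while $\frac17\log n_7>15.55$.

This completes the proofs of Theorems 3, B and C. ∎

## 9. Proof of Theorem D

By Theorems B and C we may assume $p\le3$. Each $\theta_p(S)$ is less than $1$, since $O_p(S)=1$. By Proposition 2, it suffices to bound $\theta_p(S)$ away from $1$ as $|S|\to\infty$.

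**Alternating groups.** We have $\lambda(x)\le n^{c(x)}$, where $c(x)$ counts cycles. As in §4.1, $\mathbb Ec(x)=o(n)$ on a Sylow subgroup of $S_n$, and hence on a subgroup of index at most $2$. Since $\log n_p(A_n)\sim n\log n$, we get $\theta_p(A_n)\to0$.

**Lie type in characteristic $p$.** The group $Q$ has $|W|$ orbits on chambers. So $\mathbb E\lambda\le|W|$, and $\log|W|=o(\log n_p(S))$.

**Other characteristics, bounded rank.** By Liebeck and Saxl [LS], a nonidentity element of a primitive almost simple group of Lie type over $\mathbb F_q$ fixes a proportion $O(q^{-1/2})$ of the points. Passing to a primitive quotient action gives $\lambda(x)/n_p(S)=O(q^{-1/2})$ for $x\ne1$. This suffices, because $\log n_p(S)=O(\log q)$.

**Other characteristics, classical groups of rank $\ell\to\infty$.** The wreath product descriptions of the Sylow subgroups [We, CF] give $\dim C_{\mathbf G}(Q)=O(\ell)$ and $\log n_p(S)\sim\log|S|$. Apply the Navarro–Rizo formula [NR] to the Lie algebra. It gives

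$$\mathbb E_{x\in Q}\dim C_{\mathbf G}(x)\le\tfrac1p\dim\mathbf G+\tau\dim C_{\mathbf G}(Q).$$

Hence $\mathbb E_{x\in Q}\log|C_S(x)|\le(\frac12+o(1))\log|S|$. For $x,y$ in the same coset of $Q$ in $P$, we have $|C_S(x)|\,|C_S(y)|\le|S|\,|C_S(x^{-1}y)|$. Averaging and using (5) gives $\theta_p(S)\le\frac34+o(1)$. ∎
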